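\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\sm}{\setminus}

\begin{document}

\title{The Total Acquisition Number of Graphs of Diameter Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place one unit of weight on every vertex of a graph $G$, and allow a vertex to hand all of its weight to a neighbour that is at least as heavy. The total acquisition number $a_t(G)$ is the least number of vertices on which the weight can be gathered.

LeSaulnier, Prince, Wenger, West, and Worah conjectured that $a_t$ is bounded on graphs of diameter two, and asked whether it is always at most $2$. We prove that it is. We also determine $a_t(G)$ for every sufficiently large graph of diameter two: it equals $1$, unless $G$ arises from a complete graph by subdividing each edge at one vertex once. On graphs of diameter three the parameter is unbounded.
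\end{abstract}

\maketitle

\section{Introduction}

Acquisition is a model for collecting information that is spread over a network, under the rule that a smaller collection must always travel to a larger one. Every vertex of a graph $G$ starts with weight $1$. In a \textbf{total acquisition move}, a vertex passes its entire weight to a neighbour whose weight is at least its own. When no further move is possible, the vertices of positive weight form a \textbf{residual set}. The \textbf{total acquisition number} $a_t(G)$ is the size of a smallest residual set.

The parameter is due to Lampert and Slater~\cite{LS}, who proved that $a_t(G)\le \lfloor (n+1)/3\rfloor$ for connected graphs on $n\ge2$ vertices. Deciding whether $a_t(G)=1$ is NP-complete~\cite{SW}, so one looks for natural conditions that force $a_t$ to be small. Bal, Bennett, Dudek, and Pra\l{}at~\cite{BBDP} showed that randomness is such a condition: $p=(\log_2 n)/n$ is a sharp threshold for the binomial random graph to have $a_t=1$. Grids and random geometric graphs are treated in~\cite{MWW} and~\cite{IMP}.

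A natural deterministic condition is small diameter. LeSaulnier, Prince, Wenger, West, and Worah~\cite{LPWWW} proved that every graph of diameter two satisfies
\[
a_t(G)\le 32\log n\log\log n,
\]
and that such a graph with no $4$-cycle has $a_t(G)=1$, apart from four exceptions. They conjectured that an absolute constant bounds $a_t$ on graphs of diameter two, and asked whether $2$ is such a constant. Johnson, Raleigh, Wenger, and West~\cite{JRWW} settled the corresponding problem for the more permissive model in which weight may move one unit at a time, and recorded the original question as open. We know of no improvement on the bound above. Our main theorem answers the question.

\begin{theorem}\label{thm:main}
If $G$ has diameter two, then $a_t(G)\le 2$.
\end{theorem}

The second theorem says when equality holds. For $k\ge2$, let $S_k$ be the graph obtained from $K_{k+1}$ by choosing a vertex and subdividing each edge at that vertex once. It has $2k+1$ vertices and diameter two, and $S_2=C_5$.

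\begin{theorem}\label{thm:exact}
We have $a_t(S_k)=2$ for all $k\ge2$. There is a constant $n_0$ such that every other graph $G$ of diameter two on at least $n_0$ vertices has $a_t(G)=1$.
\end{theorem}

In particular, $a_t$ can be computed in polynomial time on graphs of diameter two. Some restriction on the order is needed in Theorem~\ref{thm:exact}, as the following fact from~\cite{LS} shows when applied to the Petersen graph.

\begin{observation}\label{obs:degree}
The weight of a vertex $v$ never exceeds $2^{\deg(v)}$.
\end{observation}

\begin{proof}
Each neighbour sends weight to $v$ at most once, and each such move at most doubles the weight of $v$.
\end{proof}

Finally, no constant bound holds for any larger diameter.

\begin{theorem}\label{thm:three}
There are graphs $G$ of diameter three, of arbitrarily large order $n$, with $a_t(G)\ge(1-o(1))\log_2 n$.
\end{theorem}

\subsection{Notation and Conventions}
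Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. Logarithms without a base are natural.

A \textbf{packet} with \textbf{head} $h$ is a set $P\ni h$ of vertices whose weight can all be brought to $h$ by moves inside $G[P]$. Thus $a_t(G)\le k$ exactly when $V(G)$ can be partitioned into at most $k$ packets. A star is a packet headed by its centre. A \textbf{pair} consists of two adjacent vertices, and either may serve as its head. If $P$ and $P'$ are disjoint packets with adjacent heads $h$ and $h'$, and $|P'|\le|P|$, then $P\cup P'$ is a packet with head $h$; we say that $h$ \textbf{absorbs} $P'$. Any two disjoint packets with adjacent heads can therefore be merged.

\medskip

Section~\ref{sec:warm} translates the problem into a game on a rectangular board and solves an easy case. Theorems~\ref{thm:main}, \ref{thm:exact} and~\ref{thm:three} are proved in Sections~\ref{sec:main}, \ref{sec:exact} and~\ref{sec:three}, and Section~\ref{sec:end} lists some remaining questions.

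\section{A warm-up for Theorem~\ref{thm:main}}\label{sec:warm}

In a graph of diameter two, the vertices other than a given vertex $v$ can be partitioned into stars centred in $N(v)$; such depth-two trees are also used in~\cite{JRWW}. The vertex $v$ can absorb these stars if their sizes begin like $1,2,4,\dots$. This is the doubling pattern behind the cut-off property of~\cite{BBDP}. To produce the pattern one has to strip leaves from the first few stars, and those leaves need somewhere to go. We shall grow two adjacent roots at once, each collecting what the other leaves behind.

Let $G$ have diameter two. Choose an edge $uv$ for which $|N(u)\cup N(v)|$ is as large as possible, and put
\[
A=N(v)\sm N[u],\qquad T=N(u)\sm N[v],\qquad M=N(u)\cap N(v),
\]
and $R=V(G)\sm(N[u]\cup N[v])$. Write $m=|A|$ and $c=|T|$. By symmetry we may assume $c\le m$. The choice of $uv$ gives
\begin{equation}\label{eq:max}
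|N(a)\sm N[v]|\le c\ \text{ for } a\in N(v),\qquad
|N(t)\sm N[u]|\le m\ \text{ for } t\in N(u).
\end{equation}
If $c=0$, then $v$ is adjacent to all other vertices and $a_t(G)=1$. So assume $c\ge1$.

Assign each vertex of $R$ that has a neighbour in $M$ to one such neighbour. This creates a star of size at most $c+1$ at every vertex of $M$; call these the \textbf{$M$-stars}. The other vertices of $R$ are \textbf{tokens}. A token is at distance two from both $v$ and $u$, so it has a neighbour $a\in A$ and a neighbour $t\in T$. Fix such neighbours and place the token in the \textbf{cell} $(a,t)$ of an array with \textbf{rows} $A$ and \textbf{columns} $T$. By~\eqref{eq:max}, we obtain a board in the following sense.

\begin{definition}
A \textbf{board} is an array with $m$ rows and $c\le m$ columns, whose cells contain tokens, with at most $c$ tokens in each row and at most $m$ in each column. A \textbf{line} is a row or a column.

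Initially all lines are open and two weights $\alpha,\beta$ equal $1$. To \textbf{close} an open row, we \textbf{take} at most $\alpha-1$ of its tokens off the board, including all those that lie in closed columns, and add to $\alpha$ one more than the number taken. Columns are closed in the same way, with $\beta$ in place of $\alpha$ and the roles of rows and columns exchanged.

The board is \textbf{cleared} when all lines are closed. It is \textbf{almost cleared} if this is achieved after discarding, at some moment, at most one object: either a token, or an open column with the tokens then in it.
\end{definition}

No token ever lies in two closed lines, so a cleared board has no tokens left.

\begin{lemma}\label{lem:reduce}
Let $Z\subseteq R$. If the board of $G$, without the tokens in $Z$, can be cleared, then $V(G)\sm Z$ is a packet. If the board of $G$ can be almost cleared, then $a_t(G)\le2$.
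\end{lemma}

\begin{proof}
When a row is closed, $v$ absorbs the star formed by that row vertex and the tokens taken. When a column is closed, $u$ does likewise. Then $\alpha$ and $\beta$ are the weights of $v$ and $u$, and all moves are legal. At the end $\alpha\ge m+1\ge c+1$, so $v$ can absorb the $M$-stars, with the vertices of $Z$ omitted. Now merge the packets of $u$ and $v$. A discarded token or column forms one further packet.
\end{proof}

We use the following notation throughout a play. There are $r$ closed rows and $d$ closed columns, and they have taken $p$ and $q$ tokens respectively, so that
\[
\alpha=1+r+p,\qquad \beta=1+d+q.
\]
A token lying in a closed line is \textbf{stranded}. Let $X$ count the tokens in closed rows and $Y$ those in closed columns. An open row is \textbf{closable} if it has fewer than $\alpha$ stranded tokens, and an open column is closable if it has fewer than $\beta$. In particular, some row is closable if $Y<\alpha(m-r)$, and some column is closable if $X<\beta(c-d)$.

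\begin{lemma}\label{lem:finish}
\begin{enumerate}
\item If $X<c+q$ and some column is open, then some column is closable.
\item If $Y<(p+1)m+r(m-c)$ and some row is open, then some row is closable.
\end{enumerate}
The inequality in (i) survives the closing of a column, and the one in (ii) survives the closing of a row.
\end{lemma}

\begin{proof}
For $d<c$ we have $\beta(c-d)=(1+d+q)(c-d)\ge c+q$, which gives (i). If no open row is closable, then $\alpha\le c$ and
\[
Y\ge\alpha(m-r)=(p+1)m+r(m-\alpha)\ge(p+1)m+r(m-c).
\]
This gives (ii). Closing a column does not increase $X$, and closing a row does not increase $Y$.
\end{proof}

On a sparse board the two sides can simply play one after the other.

\begin{lemma}\label{lem:sparse}
A board with at most $m\sqrt c/4$ tokens can be cleared.
\end{lemma}

\begin{proof}
Put $\rho=\lfloor\sqrt c/2\rfloor$. At least $m/2$ rows have at most $\rho$ tokens. Close $\rho$ of these rows taking nothing, and close the rest of them taking everything. Now $X\le c/4$ and $\alpha\ge c/2+1$. Close the other rows, taking as many tokens as allowed. The first time that tokens are left behind, there are at most $c/2$ of them and $\alpha$ doubles; after that none is left behind. Hence $X<c$, and Lemma~\ref{lem:finish}(i) lets us close all the columns.
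\end{proof}

For general boards there are three difficulties.

\textbf{Problem 1:} The first row and the first column to be closed take nothing, so their common cell has to be empty. The second row and column are almost as constrained. Lemma~\ref{lem:start} handles these first moves when a suitable $2\times2$ block exists.

\textbf{Problem 2:} Each side strands tokens for the other, and also takes tokens that the other side could have used to gain weight. Lemma~\ref{lem:rounds} gives a schedule that keeps both effects under control.

\textbf{Problem 3:} A suitable block need not exist. Lemma~\ref{lem:noopening} shows that then nearly every cell holds exactly one token, and in that case we use edges of $G$ that the board does not record.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{definition}
An \textbf{opening} consists of distinct rows $a_1,a_2$ and distinct columns $t_1,t_2$ such that the numbers $e_{ij}$ of tokens in the cells $(a_i,t_j)$ satisfy
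\[
e_{11}=0,\qquad e_{12}\le1,\qquad e_{21}\le1,\qquad e_{12}+e_{21}+e_{22}\le2.
\]
A position is \textbf{ready} if $p,q\ge1$, $X\le2c-1$, $Y\le2m-1$, and at most two rows were non-empty when they were closed.
\end{definition}

The first line closed on either side takes nothing. So a ready position has $r,d\ge2$ and $\alpha,\beta\ge4$.

\begin{lemma}\label{lem:start}
A board with an empty line or an opening can be cleared or brought to a ready position.
\end{lemma}

\begin{proof}
We may assume that the board has a token. Suppose that some row is empty. Close it, and then close a non-empty row taking one token. Now $p=1$ and $X\le c-1$. By Lemma~\ref{lem:finish}(i) we can close columns, each taking as many tokens as allowed, until $q\ge1$ or no column is open. Only the first and the last of these columns can strand tokens, and $Y\le m+(m-1)$. If $q\ge1$, the position is ready. Otherwise Lemma~\ref{lem:finish}(ii) lets us close the remaining rows.

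Suppose that some column is empty. In the same way we reach $q=1$ and $Y\le m-1$, and then close rows by Lemma~\ref{lem:finish}(ii) until $p\ge1$ or no row is open. In the first case the position is ready. In the second, $X\le c<c+q$, and Lemma~\ref{lem:finish}(i) applies.

Now suppose that no line is empty, and take an opening. If $a_2$ and $t_2$ together contain at least two tokens, then there are distinct tokens $x$ in $a_2$ and $y$ in $t_2$ such that the four cells of the opening contain no token other than $x$ and $y$. Close $a_1$ and $t_1$ taking nothing, then $a_2$ taking $x$, and then $t_2$ taking $y$. The position is ready.

Otherwise $a_2$ and $t_2$ contain just one token $x$, which lies in their common cell. The tokens of $t_1$ then avoid $a_1$ and $a_2$, so $m\ge3$. Close $a_2$ and $t_1$ taking nothing, and $t_2$ taking $x$. Now $q=1$, $X=0$ and $Y\le m<2(m-1)$. So some row is closable, and it is non-empty. Closing it with one token gives a ready position.
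\end{proof}

Call a board \textbf{spread} if, for every $j$, any $j$ cells of one column contain at most $j+1$ tokens in total. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:rounds}
There is a constant $c_0$ such that every board with an empty line or an opening
\begin{enumerate}
\item can be almost cleared;
\item can be cleared if it is spread;
\item can be cleared if $c\ge c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:start} we may start from a ready position. We play in rounds $k=1,2,\dots$, each with three steps.

\smallskip
\emph{Step 1.} While some open column has fewer than $\beta$ tokens, close it and take all of them. The position reached is \emph{checkpoint $k$}. If no column is open, stop.

\emph{Step 2.} Close closable rows until a non-empty one has been closed or no row is open. From the non-empty row take all stranded tokens. If there are fewer than three of these, take further tokens until three have been taken or the row is empty.

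\emph{Step 3.} Close a closable column, taking as many tokens as allowed. If there is none, the play \emph{jams}.

\smallskip
We claim that at checkpoint $k$,
\begin{align}
Y&<(p+1)m, \label{eq:Y}\\
X&\le(k+1)(c-3)+5, \label{eq:X}\\
\beta&\ge k(d-2)+4,\qquad d\ge k+1. \label{eq:beta}
\end{align}
Step 1 strands nothing, so for $k=1$ these follow from readiness. Assume that they hold at checkpoint $k$ and that a column is open. Then $c\ge3$. Also, either $k=1$ or $d\ge3$, so
\[
\delta:=(k-1)(d-3)\ge0.
\]

Step 2 can be carried out, by~\eqref{eq:Y}, Lemma~\ref{lem:finish}(ii) and $\alpha\ge4$. It increases $p$, unless it ends with all rows closed, in which case $Y=0$ from then on. Step 3 adds at most $m$ to $Y$. Thus~\eqref{eq:Y} is maintained. Step 2 adds at most $c-3$ to $X$, so~\eqref{eq:X} is maintained.

Suppose that $j\ge1$ columns are closed between checkpoints $k$ and $k+1$, and let $\beta$ and $\beta'$ be the column weights at these checkpoints. Each of the $j$ columns had at least $\beta$ tokens at checkpoint $k$. If it lost $\theta$ of them in Step 2, then closing it adds at least $\beta-\max\{\theta-1,0\}$ to the weight. Step 2 takes at most three tokens from open columns, so
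\begin{equation}\label{eq:growth}
\beta'\ge(j+1)\beta-2.
\end{equation}
Together with~\eqref{eq:beta}, this gives
\[
\beta'-\big((k+1)(d+j-2)+4\big)\ge j\big(k(d-3)+3\big)-d=j(d+\delta)-d\ge0.
\]
The claim follows by induction. In particular, if the play stops without jamming, then~\eqref{eq:Y} and Lemma~\ref{lem:finish}(ii) let us clear the board.

Next we show that a jam requires $c':=c-d\le2$. After Step 2 of round $k$ we have $X\le(k+2)(c-3)+5$. If $c'\ge3$, then
\begin{align*}
\beta c'-X&\ge c'\big(k(d-3)+2\big)-(k+2)(d-3)-5\\
&\ge 3\big(k(d-3)+2\big)-(k+2)(d-3)-5=2\delta+1>0,
\end{align*}
where we used $k(d-3)+2=d-1+\delta>0$. So some column is closable.

\smallskip
(i) Suppose that round $k$ jams, and go back to checkpoint $k$. If $c'=1$, discard the open column and finish by Lemma~\ref{lem:finish}(ii). If $c'=2$, then $c-3=d-1$, and~\eqref{eq:X} and~\eqref{eq:beta} give
\[
2\beta-X\ge2k(d-2)+8-(k+1)(d-1)-5=\delta+1>0.
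\]
Hence one of the two columns is closable. Close it, taking as many tokens as allowed. Since $\beta\ge d+2=c$, this strands at most $m-c+1$ new tokens.

If $m>c$, discard the other column. As $r\ge2$, we have
\[
Y\le(p+1)m+(m-c)<(p+1)m+r(m-c),
\]
and Lemma~\ref{lem:finish}(ii) applies. If $m=c$, discard instead the newly stranded token, if there is one. The column weight is now at least $m+1$, so the last column can be closed with all its tokens. Then~\eqref{eq:Y} still holds, and we finish as before.

\smallskip
(ii) After Step 2 of round $k$, at most $k+2$ closed rows contain tokens. On a spread board, each open column therefore has at most $k+3$ stranded tokens. If $d\ge3$, then $\beta\ge k+4$ and there is no jam. If $d=2$, then $k=1$, and Step 2 has stranded at most $c-3$ tokens in the $c-2$ open columns. One of these columns received none of them, and so has at most $3<\beta$ stranded tokens. Again there is no jam.

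\smallskip
(iii) Suppose that round $k$ jams. Then $\beta\le X\le(k+2)c$. On the other hand, \eqref{eq:growth} shows that $\beta-2$ at least doubles from one checkpoint to the next, so $\beta\ge2^k+2$. Hence $k=O(\log c)$.

We count the tokens of the original board. At most $(k+2)c$ were taken by rows or lie in closed rows. Fewer than $\beta\le(k+2)c$ were taken by columns. At most $(k+1)m$ lie in closed columns, and at most $2m$ lie in open columns. The total is $O(m\log c)$. For large $c$ this is at most $m\sqrt c/4$, and the original board can be cleared by Lemma~\ref{lem:sparse}.
\end{proof}

It remains to understand boards without an opening. Call a line \textbf{regular} if it has no empty cell. By the bounds on line sums, every cell of a regular line holds exactly one token.

\begin{lemma}\label{lem:noopening}
If $c\ge4$ and a board has no opening, then it has at most three empty cells, no two in the same line. In particular, it is spread.
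\end{lemma}

\begin{proof}
Suppose that a row $a_1$ has empty cells in columns $t_1$ and $t_2$. These columns contain at most $2m<3(m-1)$ tokens, so some other row $a_2$ has at most two tokens in them. Order the columns so that $e_{21}\le1$; this is an opening. The same argument, with $2c<3(c-1)$, excludes two empty cells in a column.

So each line has at most one empty cell. By the bounds on line sums, all its other cells hold one token each, except that one of them may hold two. Thus the board is spread. Suppose that there are four empty cells $(a_i,t_i)$, $1\le i\le4$. The four rows $a_i$ contain at most four cells with two tokens. Among the six pairs $\{i,j\}$ there is therefore one for which both $(a_i,t_j)$ and $(a_j,t_i)$ hold at most one token. This is an opening.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c=1$, discard a token if necessary to make some row empty. Close that row, then the other rows with their tokens, and then the column. Lemma~\ref{lem:reduce} applies. From now on let $c\ge2$.

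Suppose first that no cell is empty. Then the tokens of a row are all its neighbours outside $N[v]$, and the tokens of a column are all its neighbours outside $N[u]$. Take tokens $x,x'$ in different rows and different columns. They have no common neighbour in $N[u]\cup N[v]$, so they are adjacent or have a common neighbour $y\in R$. Accordingly, let $Z$ be the packet $\{x,x'\}$ or $\{x,x',y\}$. Without the tokens of $Z$, the board is spread and has an opening. By Lemmas~\ref{lem:rounds}(ii) and~\ref{lem:reduce}, $V(G)\sm Z$ is a packet too.

Now suppose that a cell $(a_1,t_1)$ is empty. By Lemmas~\ref{lem:rounds}(i) and~\ref{lem:reduce}, we may assume that there is neither an empty line nor an opening.

If $c\ge4$, then Lemma~\ref{lem:noopening} provides a regular row $a_2$ and a regular column $t_2$. Removing the token in $(a_2,t_2)$ creates an opening and leaves the board spread. The same two lemmas as in the first case give $a_t(G)\le2$.

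If $c=3$, close $a_1$ and $t_1$. Since $Y\le m<2(m-1)$, we can close a second row taking one token. Now $\alpha=4$, so all other rows can be closed with all their tokens. At most five tokens remain in the open columns $t_2,t_3$, and we may assume that $t_2$ has at most two. If it has at most one, close $t_2$ and discard $t_3$. Otherwise discard one token of $t_2$ and close $t_2$ with the other. Then $\beta=4$, and $t_3$ can be closed.

If $c=2$, let the column other than $t_1$ form a packet with its tokens. No token of $a_1$ remains. Let $v$ absorb $\{a_1\}$, let $u$ absorb $\{t_1\}$, and let $v$ absorb $\{u,t_1\}$. Now $v$ has weight $4$, so it can absorb the other rows with their remaining tokens, and the $M$-stars.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We begin with the exceptional graphs.

\begin{lemma}\label{lem:Sk}
For $k\ge2$, $a_t(S_k)=2$.
\end{lemma}

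\begin{proof}
Let $S_k$ consist of the clique $\{x_1,\dots,x_k\}$ and the paths $v\,a_i\,x_i$. Suppose that all the weight is gathered at one vertex. The moves form a spanning tree rooted there, in which each vertex sends its weight to its parent. The first move to any vertex carries weight $1$, so every vertex with a child has a child that is a leaf. No $a_i$ is the root, by Observation~\ref{obs:degree}. Hence each $a_i$ has at most one child, and such a child is a leaf.

If $v$ is the root, then some $a_i$ is a leaf. The tree path from $x_i$ to $v$ ends with $x_j,a_j,v$ for some $j\ne i$. So the child $x_j$ of $a_j$ is not a leaf, a contradiction.

Otherwise $v$ is a leaf, with parent $a_j$, say. The parent of $a_j$ is $x_j$, which must also have a leaf child $x_i$. Both neighbours of $a_i$ are now leaves, so $a_i$ has no parent, again a contradiction. Thus $a_t(S_k)\ge2$, and Theorem~\ref{thm:main} gives equality.
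\end{proof}

We keep the notation of Section~\ref{sec:warm}. The rest of Theorem~\ref{thm:exact} follows from two propositions, one for large $c$ and one for bounded $c$.

\begin{proposition}\label{prop:large}
There is a constant $c_1$ such that $a_t(G)=1$ whenever $c\ge c_1$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:rounds}(iii) and~\ref{lem:reduce}, we may assume that there is no opening, so Lemma~\ref{lem:noopening} applies. By~\eqref{eq:max}, a regular line has no neighbours in $R$ besides its tokens, and each of the at most six other lines has at most one. Let $Q$ be the set of tokens that lie in two regular lines and have no further neighbour in $N[u]\cup N[v]$. Then $|Q|\ge(m-3)(c-3)-6$.

We shall set aside at most two disjoint pairs in $R$ and reserve at most two lines. Each pair will have a vertex adjacent to a reserved line, or to the centre of an $M$-star that keeps at least one leaf. We shall then reach $\alpha=\beta=4$ with two columns and one or two rows closed, none of them reserved.

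Call $w\in M$ \emph{free} if its star has at most two leaves and these can be matched to distinct neighbours in $Q$.

\emph{Case 1: some $w\in M$ is free.} Set aside the matched pairs and reserve the rows of their tokens. Let $v$ absorb $\{w\}$, which raises $\alpha$ to $2$. Choose a regular row $a_1$ and regular columns $t_1,t_2$ from which nothing has been set aside. Close $t_1$ taking nothing, $a_1$ taking its token in $t_1$, and $t_2$ taking its token in $a_1$.

\emph{Case 2: no vertex of $M$ is free.} Every $M$-star has a leaf, so $|R|\ge mc-3+|M|$. Let $x\in Q$. The row and column of $x$ together have at most $m+c$ neighbours in $R$. By the choice of $uv$, every closed neighbourhood in $G$ has at most $m+c+|M|+2$ vertices. Since $x$ is within distance two of all of $R$ and $c$ is large, $x$ has two distinct neighbours $y(x),y'(x)\in R$.

Say that $x$ forbids every token that shares a line with one of $x$, $y(x)$, $y'(x)$. Each $x$ forbids at most $3(m+c)$ tokens, and $|Q|>6(m+c)+1$. So there are $x_1,x_2\in Q$ neither of which forbids the other. Let $x_i$ lie in $(a_i,t_i)$. Put $y_1=y(x_1)$ and choose $y_2\in\{y(x_2),y'(x_2)\}\sm\{y_1\}$. Neither $y_i$ lies in one of the four cells spanned by $x_1$ and $x_2$.

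Set aside the pairs $\{x_i,y_i\}$. If $y_i$ is a token, reserve a line through it other than $a_1,a_2,t_1,t_2$. If $y_i$ belongs to an $M$-star, then that star has a leaf other than $y_1,y_2$, because its centre is not free. Close $a_1$ and $t_1$ taking nothing, $a_2$ taking its token in $t_1$, and $t_2$ taking its token in $a_1$.

\smallskip
In both cases we now close $\lfloor c/2\rfloor$ further rows and as many columns, alternately, starting with a row. We use only unreserved regular lines from which nothing has been set aside, and each takes just its stranded tokens. The $i$th new row takes $i+1$ tokens, and the $i$th new column takes $i+1$ or $i+2$. The relevant weight is at least $i+3$ at that time, so the moves are legal. Afterwards $\alpha,\beta\ge c^2/8$, and every open line has $c/2+O(1)$ stranded tokens.

Give each open column its stranded tokens, and each open row all its other tokens. These stars and the $M$-stars have $O(c)$ vertices each. Every pair that was set aside can be absorbed by the centre of one of them, after that centre has absorbed a leaf. The resulting packets still have $O(c)$ vertices, so $u$ and $v$ can absorb them all. Finally, merge the packets of $u$ and $v$.
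\end{proof}

\begin{proposition}\label{prop:small}
Fix $c\ge1$. If $G$ has sufficiently many vertices and $a_t(G)>1$, then $G\cong S_k$ for some $k$.
\end{proposition}

The rest of this section proves Proposition~\ref{prop:small}. We may assume that no vertex is adjacent to all the others. Call the neighbours of $v$ \textbf{hubs}, let $D=\deg(v)$, and put $B=V(G)\sm N[v]$. By~\eqref{eq:max}, each hub has at most $c$ neighbours in $B$, so $D\to\infty$ as $n\to\infty$. By the choice of $uv$, all degrees are at most $D+c$.

A vertex of $B$ adjacent to exactly one hub is a \textbf{private} neighbour of that hub. The other vertices of $B$ are \textbf{shared}. The \textbf{class} of a hub is the star formed by the hub and its private neighbours. For each shared vertex, fix two hubs adjacent to it and say that they \textbf{conflict}. A hub conflicts with at most $c$ others. A set of hubs with no conflicts is \textbf{scattered}; every shared vertex is adjacent to a hub outside such a set.

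Put $K=c^2(c+1)$. Choose $L$ large in terms of $c$, and then $L'$ large in terms of $L$ and $c$. Below, ``bounded'' and $O(1)$ refer to bounds depending only on $c$. Let $s\le c$ be the largest integer such that at least $L$ hubs have at least $s$ private neighbours. A hub is \textbf{small} if it has at most $s$ private neighbours. Fewer than $L$ hubs are not small, and so it is enough to raise the weight of $v$ to $s+1$.

\begin{lemma}\label{lem:flood}
Let $Z$ be a set of bounded size, partitioned into packets with heads in $N[v]$, one of which has head $v$ and size at least $s+1$. Suppose that the hubs in $Z$ that are not heads form a scattered set $I$, and that $Z$ contains all their private neighbours. Then $a_t(G)=1$.
\end{lemma}

\begin{proof}
Extend $I$ greedily to a scattered set $I'$ by adding $|Z|+c+1$ small hubs outside $Z$. Let $v$ absorb their classes, omitting any vertices of $Z$. Each unused vertex of $B$ is adjacent to a hub outside $I'$, which absorbs it. Every remaining packet other than that of $v$ is now headed by a hub and has at most $|Z|+c+1$ vertices. So $v$ can absorb them all.
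\end{proof}

If $s=0$, take $Z=\{v\}$. The next two lemmas cover the other values of $s$.

\begin{lemma}\label{lem:s2}
If $s\ge2$, then $a_t(G)=1$.
\end{lemma}

\begin{proof}
Take $L$ hubs with at least $s$ private neighbours each. We select $K$ of them as \emph{carriers}. If $K$ of them are adjacent to fewer than $L'$ hubs each, select those. Otherwise, by Ramsey's theorem, the ones adjacent to at least $L'$ hubs contain a clique of size $K$ or an independent set of size $K+c(c+1)$. Select the carriers from this set.

Let $H_0$ be the set of hubs that are neither carriers nor adjacent to a carrier. Let $B_0$ be the set of vertices of $B$ that are adjacent to no hub outside $H_0$. A vertex $x\in B_0$ has a common neighbour with each carrier, and that neighbour lies in $B$. Call $x$ \emph{easy} if it is adjacent to a private neighbour of every carrier. If $x$ is not easy, fix a shared vertex $y(x)$ adjacent to $x$ and to some carrier. Note that $y(x)\notin B_0$.

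Given $F\subseteq B_0$ with $|F|\le K$, we move its weight to the carriers as follows. Assign distinct carriers to the easy vertices of $F$, and pair each of these vertices with a private neighbour of its carrier. Each carrier absorbs its private neighbours and its pair, if any, beginning with an unpaired private neighbour. This is possible because $s\ge2$, and it gives every carrier weight at least $s+1$. The other vertices $x\in F$ form stars with centres $y(x)$. The carriers can absorb these stars in either of two situations.

\smallskip
(a) Every star has at most $s$ leaves.

(b) Every carrier is adjacent to at least $L'$ hubs. In this case each carrier first absorbs the classes of $K+c$ adjacent small hubs, its \emph{helpers}, and so reaches weight greater than $K+c$. Since $L'$ is large, the helpers can be chosen greedily to be distinct non-carriers that form a scattered set. They can also be chosen to avoid, and to have no conflict with, any prescribed set of at most $K$ hubs.

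\smallskip
\emph{Case 1: every carrier is adjacent to fewer than $L'$ hubs.} Then $|H_0|=D-O(1)$. We choose a scattered set of small hubs $a_0,\dots,a_{s-1}\in H_0$ one at a time. The hub $a_k$ will keep at most $k$ of its private neighbours, and the others will be put in $F$, in such a way that (a) holds.

Suppose that $a_0,\dots,a_{k-1}$ have been chosen, and let $\ell(y)\le s$ be the current number of leaves in the star at $y$. Then $\sum_y\ell(y)\le ks$. There are $D-O(1)$ candidates for $a_k$. For a candidate $a$, let $e(a,y)\le s$ count its private neighbours $x$ that are not easy and have $y(x)=y$. To preserve (a), the number of private neighbours that $a$ must keep is
\[
\sum_y\max\{\ell(y)+e(a,y)-s,\,0\}\le\frac1s\sum_y\ell(y)e(a,y),
\]
where the inequality follows from $(s-\ell(y))(s-e(a,y))\ge0$. Since $\sum_a e(a,y)\le\deg(y)\le D+c$, the right side sums over all candidates to at most $k(D+c)$. For large $D$, some candidate therefore needs to keep at most $k$ vertices. We choose it as $a_k$.

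In the end $|F|\le s^2\le K$. The vertex $v$ absorbs the stars kept by $a_0,\dots,a_{s-1}$ in this order, and reaches weight at least $s+1$. Lemma~\ref{lem:flood} applies.

\emph{Case 2: (b) holds and $|H_0|\ge c(c+1)$.} Choose a scattered set of $s$ hubs in $H_0$, and let $F$ consist of their private neighbours. Move $F$ to the carriers, using helpers that do not conflict with these $s$ hubs. Then $v$ absorbs the $s$ hubs as singletons, and Lemma~\ref{lem:flood} applies.

\emph{Case 3: (b) holds and $|H_0|<c(c+1)$.} By their selection, the carriers form a clique. At most $K$ vertices of $B$ have a neighbour in $H_0$. For each of these that is not in $B_0$, mark an adjacent hub outside $H_0$. Move $F=B_0$ to the carriers, using unmarked helpers.

Every unused vertex of $B$ is now adjacent to a hub that is neither a helper nor in $H_0$; let such a hub absorb it. Each hub that is not a carrier, a helper or in $H_0$ then heads a star of size at most $c+1$, which an adjacent carrier absorbs. Let $v$ absorb the hubs of $H_0$ as singletons. The remaining heads are $v$ and the carriers. They are pairwise adjacent, so the heaviest absorbs the others.
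\end{proof}

\begin{lemma}\label{lem:s1}
If $s=1$, then $a_t(G)=1$ or $G\cong S_D$.
\end{lemma}

\begin{proof}
Assume that $a_t(G)>1$. Every hub $a$ has a private neighbour, since otherwise Lemma~\ref{lem:flood} applies with $Z=\{v,a\}$. Let $B_1$ be the set of vertices that are the only private neighbour of some hub. It is non-empty because $s=1$.

Let $x\in B_1$ have hub $a$. Then $x$ has a neighbour in $B$, as otherwise $a$ would be adjacent to all other vertices. Any such neighbour $y$ is adjacent to a hub $h\ne a$. If $h$ had another neighbour $y'\in B$, then Lemma~\ref{lem:flood} would apply to the packets $\{v,a\}$ and $\{h,y',y,x\}$. So $y$ is the only neighbour of $h$ in $B$, and hence $y\in B_1$. Thus no edge joins $B_1$ to $B\sm B_1$. Moreover, a path of length at most two from $y$ to another vertex of $B$ must stay inside $B$. It follows that $B=B_1$.

We can therefore label the hubs $a_1,\dots,a_D$ and the vertices of $B$ as $x_1,\dots,x_D$, so that $a_i$ is the only hub adjacent to $x_i$. For $i\ne j$, call $ij$ \emph{red} if $a_ia_j$ is an edge and \emph{blue} if $x_ix_j$ is an edge. Since $x_i$ is within distance two of $a_j$, every $ij$ has a colour. We have also seen that every index has a blue neighbour.

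Write $P_j=\{a_j,x_j\}$. Suppose that $a_i$ and $x_i$ head disjoint packets, each of size at least two, whose union consists of $v$ and some of the pairs $P_j$. Then every other $P_j$ can be absorbed by $a_i$ or $x_i$, and the two packets can be merged, contrary to our assumption. If $ij$ had both colours, $\{a_i,a_j,v\}$ and $\{x_i,x_j\}$ would be such packets. So each $ij$ has exactly one colour. Two further configurations on distinct indices are excluded in the same way.

\smallskip
(I) \emph{$ij$, $ih$, $jk$ are red and $ik$ is blue.} Let $a_i$ absorb $\{v\}$, $P_h$ and $\{a_j,x_j,a_k\}$, in this order, and let $x_i$ absorb $\{x_k\}$.

(II) \emph{$ij$ is red and $ik$, $jk$, $il$ are blue.} Take a fifth index $h$. If $ih$ is blue, let $a_i$ absorb $\{a_j\}$ and $\{v,a_l\}$, and let $x_i$ absorb $\{x_l\}$, $P_h$ and $\{x_k,a_k,x_j\}$. If $ih$ is red, let $a_i$ absorb $\{a_j\}$, $P_h$ and $\{v,a_l,a_k\}$, and let $x_i$ absorb $\{x_l\}$ and $\{x_k,x_j\}$.

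\smallskip
Suppose that some $i$ has two red neighbours, and let $ik$ be blue. Since (I) does not occur, $jk$ is blue whenever $ij$ is red. Since (II) does not occur, $k$ is the only blue neighbour of $i$. So every $j\ne i,k$ is red to $i$ and blue to $k$. Excluding (II) with $i$ and $j$ exchanged shows that $k$ is the only blue neighbour of $j$. Hence the blue pairs form a spanning star centred at $k$. Then $G\cong S_D$, with $x_k$ as the vertex whose edges are subdivided.

Otherwise every index has at most one red neighbour. A red pair would then extend to (II), as $D\ge5$. So all pairs are blue, and again $G\cong S_D$.
\end{proof}

This proves Proposition~\ref{prop:small}. Applying it to each of the finitely many values $1\le c<c_1$, together with Proposition~\ref{prop:large} and Lemma~\ref{lem:Sk}, completes the proof of Theorem~\ref{thm:exact}.

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

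\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take a projective plane of order $q$, and put $N=(q+1)2^q$. The vertices of $G$ are the points of the plane and $N$ copies of each line, and every copy is joined to the points of its line. This graph has diameter three and $n=(q^2+q+1)(N+1)$ vertices, so $q=(1-o(1))\log_2n$.

By Observation~\ref{obs:degree}, a copy of a line never has weight above $2^{q+1}$. A point that gives its weight away therefore has weight at most $2^q$ at that time, and has received at most $2^q-1$ moves.

Suppose that a residual set has at most $q$ vertices. The $q+1$ lines through a non-residual point are otherwise disjoint, so one of them contains no residual point. Each copy of this line is residual or sends its weight to one of the line's points. Hence $N\le q+(q+1)(2^q-1)=N-1$, which is impossible. Thus $a_t(G)\ge q+1$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

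Theorem~\ref{thm:exact} leaves finitely many graphs of diameter two with $a_t=2$ outside the family $S_k$. The Petersen graph is one of them. We have made no attempt to optimize $n_0$, and it would be interesting to have the complete list.

The largest value of $a_t$ on $n$-vertex graphs of diameter three is also open. For trees of diameter four the maximum is already $\Theta(\sqrt{n\log n})$, by~\cite{LPWWW}. Is the logarithmic lower bound of Theorem~\ref{thm:three} of the right order?

\end{document}
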